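\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\CA{{\mathcal A}}
\newcommand\CD{{\mathcal D}}
\newcommand\CV{{\mathcal V}}
\newcommand\fe{{\mathfrak e}}
\newcommand\fd{{\mathfrak d}}
\newcommand\R{{\mathbb R}}
\newcommand\dr{\,{\rm d}r}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand\Re{{\rm Re\,}}
\renewcommand\Im{{\rm Im\,}}

\begin{document}

\title[Optimal bounds for the mean-field dynamo operator]
{Optimal bounds for the spectrum of the magnetohydrodynamic mean-field $\alpha^2$-dynamo operator}
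\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth rates of a spherically symmetric mean-field $\al^2$-dynamo are the real parts of the eigenvalues of a non-self-adjoint system of two singular differential equations. We prove that, among all turbulence functions $\al$ with a given maximum norm, the constant ones have the largest growth rate, as long as this norm is at most $3/2$ times the critical value. This yields the optimal anti-dynamo theorem: for degree $l$ there is no dynamo action if $\max|\al|$ is less than the first positive zero of $J_{l+1/2}$. No condition on $\al'$ or on the sign of $\al$ is needed. We also show that constant functions are not extremal for certain larger amplitudes.
\end{abstract}

\maketitle

\section{Introduction}

The $\al$-effect in a conducting ball is a basic mechanism by which helical turbulence can sustain a magnetic field (see \cite[Chapter~14]{KR}). Suppose that the turbulence function, or profile, $\al$ depends only on the radius. Then the poloidal and toroidal parts $y$, $z$ of a field mode of degree $l\in\{1,2,\dots\}$ with time dependence $\exp(\la t)$ satisfy
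\begin{equation}\label{system}
 \begin{pmatrix} \partial_r^2-q & \al\\ -\partial_r\al\partial_r+\al q & \partial_r^2-q\end{pmatrix}
 \binom yz=\la\binom yz,\qquad q(r):=\frac{l(l+1)}{r^2},\quad r\in(0,1],
\end{equation}
together with the boundary conditions
\begin{equation}\label{bc}
 y'(1)+\theta y(1)=0,\qquad z(1)=0 .
\end{equation}
The physical case of an insulating exterior is $\theta=l$. The value $\theta=\infty$, read as $y(1)=0$, gives the idealized problem. We admit all $\theta\in[0,\infty]$. A mode decays if $\Re\la<0$, and an anti-dynamo theorem is a condition on $\al$ under which all modes do so.

For constant $\al$ the problem is solvable in terms of Bessel functions, and dynamo action sets in when $|\al|$ reaches the first positive zero $j$ of $J_{l+1/2}$ (see \cite{KR}). For general $\al\in C^1([0,1])$, G\"unther, Langer, and Tretter \cite[Theorems~4.6, 5.10]{GLT} enclosed the spectrum in terms of the maximum norms $\|\al\|$ and $\|\al'\|$. They showed that $|\Im\la|\le\|\al'\|$ and that all modes decay if
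\begin{equation}\label{old}
 \|\al\|^2+\frac{\|\al\|\,\|\al'\|}{\sqrt{\la_1(\theta)}}<j^2 .
\end{equation}
Here $\la_1(\theta)$ is the least eigenvalue of $-\partial_r^2+q$ with the first condition in \eqref{bc}; see also the survey \cite{ST}. The energy method, which in dynamo theory goes back to Backus \cite{Ba}, avoids $\al'$. In its usual form it gives the condition $\|\al\|^2<\la_1(\theta)$, that is, the threshold $\pi$ instead of $j=4.4934\ldots$ for $l=\theta=1$. B\"ogli and Tretter \cite{BT} established further bounds for $\Re\la$ and anti-dynamo theorems, also for $\al\omega$- and $\al^2\omega$-models. Profiles that are efficient with respect to integral norms were sought numerically in \cite{SG00}; they are not constant.

The aim of this paper is to find the best possible bound for $\Re\la$ in terms of $\|\al\|$. Let $\Lambda_\theta(M)$ be the largest eigenvalue of \eqref{system}, \eqref{bc} for $\al\equiv M$. We prove that, for all $l$ and $\theta$, every eigenvalue satisfies
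\begin{equation}\label{new}
 \Re\la\le\Lambda_\theta(\|\al\|)\qquad\text{if }\ \|\al\|\le\tfrac32\,j,
\end{equation}
with equality only for constant $\al$. In particular, \eqref{old} can be replaced by
\[
 \|\al\|<j ,
\]
and this threshold is optimal. We also show that \eqref{new} does not extend to all amplitudes. The largest amplitude up to which it holds remains open; for $l=\theta=1$ it lies between $7.7$ and $3\pi$.

The paper is organized as follows. Section~\ref{s2} recalls the operator model of \cite{GLT} and introduces three forms associated with it. Section~\ref{s3} studies the leading mode of a constant profile. Section~\ref{s4} contains the main result, Theorem~\ref{main}. Its proof rests on a sharp inequality for the \emph{modulus} of the current helicity density. We obtain it by completing squares with the help of a positive solution, a classical device of Jacobi and Picone (see \cite[Chapter~XI]{Ha}). In Section~\ref{s5} we give explicit bounds for all amplitudes and the counterexample. Section~\ref{s6} compares the results with earlier ones and states the anti-dynamo theorem. Examples follow in Section~\ref{s7}.

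Throughout, $l$ is fixed and, except in Corollary~\ref{time}, $\al\in C^1([0,1])$ is real-valued and not identically zero. The scalar product and norm of $L_2(0,1)$ are $(\cdot,\cdot)$ and $\|\cdot\|_2$. The positive zeros of $J_{l+1/2}$ are $j=j_1<j_2<\cdots$, and we put $j_0:=0$, $j_{-n}:=-j_n$.

\section{Operator model}\label{s2}

Let $\tau:=-\partial_r^2+q$ and $\tau_\al:=-\partial_r\al\partial_r+\al q=\al\tau-\al'\partial_r$. Let $A_\theta$ be the operator in $L_2(0,1)$ given by $\tau$ and the condition $y'(1)+\theta y(1)=0$. The problem \eqref{system}, \eqref{bc} is the eigenvalue problem for
\[
 \CA_\theta=\CA_\theta(\al):=\begin{pmatrix}-A_\theta&\al\\ \tau_\al&-A_\infty\end{pmatrix},
 \qquad \CD(\CA_\theta):=\CD(A_\theta)\oplus\CD(A_\infty).
\]
We use the following facts from \cite[Proposition~3.1 and its proof, Theorem~4.1]{GLT}.

\begin{proposition}\label{known}
The operator $A_\theta$ is self-adjoint with simple eigenvalues $0<\la_1(\theta)<\la_2(\theta)<\cdots$, and $\la_n(\infty)=j_n^2$. The functions in $\CD(A_\theta)$ that vanish near $0$ form a core, and
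\[
 (y,A_\theta y)=\int_0^1\big(|y'|^2+q|y|^2\big)\dr+\theta|y(1)|^2,
\]
where the last term is omitted for $\theta=\infty$. The operator $\CA_\theta$ is closed and has compact resolvent.
\end{proposition}

By Hardy's inequality, the form domain of $A_\infty$ is $H_0^1(0,1)$.

\begin{definition}
For $Y=(y,z)$ and $W=(v,w)$ in $\CV_\theta:=\CD(A_\theta)\oplus H^1_0(0,1)$ let
\begin{align*}
 \fe[Y,W]&:=(y,A_\theta v)+(z,w),\\
 \fd[Y,W]&:=(A_\theta y,A_\theta v)+\int_0^1\big(z'\ov{w'}+qz\ov w\big)\dr,\\
 h[Y,W]&:=z\,\ov{\tau v}+y'\ov{w'}+qy\ov w\ \in L_1(0,1).
\end{align*}
We write $\fe[Y]:=\fe[Y,Y]$, and likewise for $\fd$ and $h$. The norm of $\CV_\theta$ is $\fd[\cdot]^{1/2}$.
\end{definition}

For $\theta=l$, up to normalization, $\fe$ is the magnetic energy, $\fd$ is the ohmic dissipation, and $h$ is the current helicity integrated over the sphere of radius $r$. The form $\fe$ is the one induced by the similarity transformation in \cite[Section~5]{GLT}. Note that $\fe[Y,W]$ is defined for every $Y\in L_2(0,1)\oplus L_2(0,1)$.

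\begin{lemma}\label{basic}
For $Y\in\CD(\CA_\theta)$ and $W\in\CV_\theta$,
\begin{gather}
 \fe[\CA_\theta Y,W]=\int_0^1\al\,h[Y,W]\dr-\fd[Y,W],\label{weak}\\
 \int_0^1|h[W]|\dr\le\fd[W]^{1/2}\,\fe[W]^{1/2}.\label{CS}
\end{gather}
The form $\int_0^1h[\cdot,\cdot]\dr$ is Hermitian on $\CV_\theta$. For constant $\al$, the eigenvalues of $\CA_\theta$ are real and semi-simple.
\end{lemma}

\begin{proof}
Integration by parts gives $(\tau_\al y,w)=\int_0^1\al(y'\ov{w'}+qy\ov w)\dr$ for $w\in C_c^\infty(0,1)$, and hence for $w\in H_0^1(0,1)$. This yields \eqref{weak} and
\[
 \int_0^1h[Y,W]\dr=(z,A_\theta v)+(A_\theta y,w),\qquad Y,W\in\CV_\theta .
\]
The estimate \eqref{CS} is the Cauchy--Schwarz inequality. For constant $\al$, \eqref{weak} shows that $\CA_\theta$ is symmetric with respect to the positive definite form $\fe$ on its root subspaces. This gives the last claim.
\end{proof}

\section{Auxiliary results}\label{s3}

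In this section we study the constant profile $\al\equiv M>0$. We put $a:=M/2$ and denote the largest eigenvalue by $\Lambda_\theta(M)$. The profile $-M$ has the same spectrum, as the substitution $z\mapsto-z$ shows. For $\theta=\infty$ the eigenvalues are $-j_n^2\pm Mj_n$ (see \cite[Example~7.1]{GLT}), so that
\begin{equation}\label{ideal}
 \Lambda_\infty(M)=j(M-j),\qquad 0<M\le M_\infty:=2j .
\end{equation}
For the rest of this section let $\theta<\infty$.

For $k\in\R$, the square integrable solutions of $\tau u=k^2u$ are the multiples of
\[
 u_k(r):=r^{l+1}\prod_{n=1}^\infty\Big(1-\frac{k^2r^2}{j_n^2}\Big)
\]
(see \cite[\S15.41]{Wa}). We set
\begin{align}
 p_k(r)&:=\frac{u_k'(r)}{u_k(r)}=\frac{l+1}r-\sum_{n=1}^\infty\frac{2k^2r}{j_n^2-k^2r^2},\label{pk}\\
 c(k)&:=\frac{p_k(1)+\theta}k=\frac{l+1+\theta}k+\sum_{n=1}^\infty\Big(\frac1{k-j_n}+\frac1{k+j_n}\Big).\notag
\end{align}
On each interval $(j_{n-1},j_n)$, $n\in\mathbb Z$, the function $c$ decreases strictly from $+\infty$ to $-\infty$. For $n\ge1$ its zero in this interval is $\sqrt{\la_n(\theta)}$. We also need the relations
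\begin{equation}\label{watson}
 \sum_{n=1}^\infty\frac1{j_n^2}=\frac1{4l+6},\qquad
 (l+1)^2<\big(l+\tfrac12\big)\big(l+\tfrac52\big)<j^2<(2l+3)\big(l+\tfrac72\big)
\end{equation}
(see \cite[\S\S15.3, 15.51]{Wa}).

\begin{lemma}\label{pbound}
If $0<k\le j/2$ and $0<r\le1$, then $j/7\le p_k(r)\le(l+1)/r$.
\end{lemma}

\begin{proof}
The upper bound is clear from \eqref{pk}. Since $p_k(r)$ decreases in $k$ and in $r$, \eqref{watson} gives
\[
 p_k(r)\ge p_{j/2}(1)\ge l+1-\frac{2j^2}3\sum_{n=1}^\infty\frac1{j_n^2}=l+1-\frac{j^2}{3(2l+3)} .
\]
For $l=1$ we have $j<4.5$, and the right-hand side exceeds $0.65>j/7$. For $l\ge2$ it exceeds $(4l-1)/6$ by \eqref{watson}, while $j/7<\frac3{14}(l+\frac52)\le(4l-1)/6$.
\end{proof}

We associate with $M$ two numbers $k_-<k_+$ such that $k_++k_-=M$. If $M=j_{n-1}+j_n$ with $n\ge1$, let $k_-:=j_{n-1}$ and $k_+:=j_n$. Otherwise $j_{n-1}+j_n<M<j_n+j_{n+1}$ for some $n\ge0$. In this case the monotonicity of $c$ shows that there is exactly one pair with sum $M$ and
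\begin{equation}\label{kpm}
 k_-\in(j_{n-1},j_n),\qquad k_+\in(j_n,j_{n+1}),\qquad c(k_-)=c(k_+)=:\gamma .
\end{equation}
As $M$ increases in this interval, $k_\pm$ increase and $\gamma$ decreases. For $\theta=l$, \eqref{kpm} is the classical eigenvalue equation (see \cite{KR}, \cite[Example~7.2]{GLT}).

\begin{proposition}\label{const}
We have $\Lambda_\theta(M)=k_+k_-$, and this eigenvalue is algebraically simple. It is negative for $M<j$, zero for $M=j$, and positive for $M>j$.
\end{proposition}

\begin{proof}
Let $\la$ be an eigenvalue with eigenvector $Y=(y,z)$. By \eqref{weak},
\[
 (a^2-\la)\,\fe[Y]=\|\tau y-az\|_2^2+\|z'-ay'\|_2^2+\|q^{1/2}(z-ay)\|_2^2+a^2\theta|y(1)|^2 .
\]
If the right-hand side vanished, then $z=ay$, $\tau y=a^2y$, and $y(1)=y'(1)=0$, so that $Y=0$. Hence $\la<a^2$.

For $\la<a^2$ put $\kappa_\pm:=a\pm\sqrt{a^2-\la}$, so that $\la=\kappa_+\kappa_-$. The system \eqref{system} reads
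\begin{equation}\label{consteq}
 \tau y=Mz-\la y,\qquad \tau z=M\tau y-\la z .
\end{equation}
It is equivalent to the two equations $(\tau-\kappa_\pm^2)(z-\kappa_\mp y)=0$. Its square integrable solutions are therefore spanned by $(u_{\kappa_\pm},\kappa_\pm u_{\kappa_\pm})$. Their boundary data for \eqref{bc} are $\omega(\kappa_\pm)$, where
\[
 \omega(k):=\big(u_k'(1)+\theta u_k(1),\,ku_k(1)\big)\ne(0,0).
\]
Thus $\la$ is an eigenvalue if and only if $c(\kappa_+)=c(\kappa_-)$ in $\R\cup\{\infty\}$. It is then geometrically simple, and algebraically simple by Lemma~\ref{basic}.

In particular, $k_+k_-$ is an eigenvalue. A larger one would require $k_-<\kappa_-<\kappa_+<k_+$. This is impossible because $c:(k_-,k_+)\to\R\cup\{\infty\}$ is injective. Finally, $k_+>0$, and $k_-$ has the sign of $M-j$.
\end{proof}

\begin{definition}\label{Mtheta}
Let $M_\theta$ be the amplitude for which $k_-=j/2$. Thus $M_\theta=j/2+k$, where $k\in(j_1,j_2)$ solves $c(k)=c(j/2)$. In particular, $M_\theta>\frac32j$.
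\end{definition}

From now on let $0<M\le M_\theta$, and write $\Lambda:=\Lambda_\theta(M)$ and $d:=(k_+-k_-)/2$. Then $k_\pm=a\pm d$, $\Lambda=a^2-d^2$, $|k_-|<k_+$, and $-j<k_-\le j/2$. An eigenvector at $\Lambda$ is $(\ph,\zeta)$, where
\[
 \ph:=\ph_++\ph_-,\qquad \zeta:=k_+\ph_++k_-\ph_-,\qquad \ph_+:=u_{k_+},\quad \ph_-:=\beta u_{k_-},
\]
and
\[
 \beta:=-\frac{k_+u_{k_+}(1)}{k_-u_{k_-}(1)}\quad\text{if }M\ne j,\qquad
 \beta:=-\frac{u_j'(1)}{l+1+\theta}\quad\text{if }M=j .
\]
In all cases $\beta>0$, so $\ph_->0$ on $(0,1]$. If $M\le j$, then $\ph_+>0$ on $(0,1)$. If $M>j$, then $\ph_+$ has exactly one zero in $(0,1]$, namely $r_0:=j/k_+<1$. We put
\[
 \eta:=\zeta-a\ph=d(\ph_+-\ph_-),\qquad Q:=\ph_+/\ph_- .
\]

\begin{lemma}\label{signs}
We have $Q'<0$ and $\ph>0$ on $(0,1]$, $\zeta>0$ on $(0,1)$, and $\zeta'(1)<0$. There is $r_1\in[0,1)$ such that $\eta>0$ on $(0,r_1)$ and $\eta<0$ on $(r_1,1]$.
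\end{lemma}

\begin{proof}
The Wronskian $\ph_-^2Q'$ tends to $0$ at $r=0$ and has the derivative $-(k_+^2-k_-^2)\ph_+\ph_-$. If $M\le j$, it is therefore negative on $(0,1]$. If $M>j$, it decreases on $(0,r_0)$ and increases on $(r_0,1)$. Its value at $1$ is then $2d\gamma\,\ph_+(1)\ph_-(1)$, which is negative since $\gamma=c(k_-)>0$ by Lemma~\ref{pbound}. So $Q'<0$ on $(0,1]$ in both cases. The other claims follow from $Q(1)=-k_-/k_+\in(-1,1)$ and
\[
 \ph=\ph_-(Q+1),\qquad \zeta=\ph_-(k_+Q+k_-),\qquad \eta=d\ph_-(Q-1).\qedhere
\]
\end{proof}

The next lemma supplies the positivity needed in Section~\ref{s4}.

\begin{lemma}\label{Klemma}
The function $K:=\ph'\eta'+\zeta(a\zeta-\Lambda\ph)$ satisfies
\[
 K\ge q\,\ph\,\max\{\eta,0\}\qquad\text{on }(0,1).
\]
\end{lemma}

\begin{proof}
Let $E_\pm:=\ph_\pm'^{\,2}+k_\pm^2\ph_\pm^2$. Since $a\zeta-\Lambda\ph=d(k_+\ph_+-k_-\ph_-)$, we have
\[
 K=d(E_+-E_-),\qquad \ph\eta=d(\ph_+^2-\ph_-^2),\qquad E_\pm'=2q\,\ph_\pm\ph_\pm' .
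\]
Consequently,
\begin{equation}\label{Kprime}
 K'=q\,(\ph\eta)',\qquad (K-q\ph\eta)'=\frac{2q}{r}\,\ph\eta .
\end{equation}
Both $K$ and $q\ph\eta$ are $O(r^{2l})$ as $r\to0$. Hence the second identity proves the claim on $(0,r_1]$. It remains to show that $K\ge0$ on $(r_1,1)$.

\emph{Case $M\le j$.} Here $\Lambda\le0$. We have $\tau\eta=(a^2+d^2)\eta+2ad^2\ph$. On $(r_1,1)$, where $-a\ph<\eta<0$, this gives
\[
 \eta''\le(a^2+d^2)|\eta|-2ad^2\ph\le a\Lambda\ph\le0 .
\]
Moreover $\eta'(r_1)\le0$; if $r_1=0$, this holds because $\eta'(0)=0$. Thus $\eta'\le0$ on $(r_1,1]$.

At a point of $(r_1,1]$ where $\ph'\le0$, both terms in the definition of $K$ are non-negative. Now suppose that $\ph'(r)>0$. Since $\ph'(1)=-\theta\ph(1)\le0$, there is a first zero $\tilde r$ of $\ph'$ in $(r,1]$. On $(r,\tilde r)$ we have $(\ph\eta)'<0$, so $K(r)\ge K(\tilde r)\ge0$ by \eqref{Kprime}.

\emph{Case $M>j$.} Here $0<k_-\le j/2$ and $k_+>j$. On $[r_0,1]$, Lemma~\ref{pbound} and \eqref{watson} show that $p:=p_{k_-}$ satisfies
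\[
 j/7\le p\le(l+1)k_+/j<k_+ .
\]
Therefore $2k_+p-p^2\ge\frac{13}{49}j^2>k_-^2$, and so
\[
 \frac{E_-'}{E_-}=\frac{2qp}{p^2+k_-^2}\ge\frac q{k_+}\ge\frac{2q\,\ph_+\ph_+'}{\ph_+'^{\,2}+k_+^2\ph_+^2}=\frac{E_+'}{E_+}.
\]
Hence $E_+/E_-$ is non-increasing on $[r_0,1]$. At $r=1$ we have $k_+|\ph_+|=k_-\ph_-$ and
\[
 E_\pm=k_\pm^2\ph_\pm^2\Big(1+\Big(\gamma-\frac\theta{k_\pm}\Big)^2\Big),\qquad
 \gamma-\frac\theta{k_+}\ge\gamma-\frac\theta{k_-}=\frac{p(1)}{k_-}>0 .
\]
Thus $E_+(1)\ge E_-(1)$, and $K\ge0$ on $[r_0,1]$.

On $(r_1,r_0)$ we have $0<Q<1$, $Q'<0$, and $\ph_-'>0$. So $\ph\eta=-d\ph_-^2(1-Q^2)$ decreases there, and \eqref{Kprime} gives $K\ge K(r_0)\ge0$.
\end{proof}

\section{A helicity inequality and a first eigenvalue estimate}\label{s4}

We first assume that $\theta<\infty$ and $0<M\le M_\theta$, and keep the notation of Section~\ref{s3}. By Lemma~\ref{signs}, the following functions are smooth on $(0,1)$:
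\begin{gather*}
 P:=\frac{\ph'}\ph,\qquad \rho:=\frac\zeta\ph,\qquad m:=-\frac{\eta'}\zeta,\qquad b:=\Lambda-a\rho,\\
 V:=a^2+\frac{a(K+q\ph\zeta)}{\zeta^2},\qquad
 \Pi:=\frac{(a\ph+2\zeta)K-q\ph\eta\zeta}{\ph\zeta^2}.
\end{gather*}
Lemma~\ref{Klemma} shows that
\begin{equation}\label{pos}
 V>a^2\ \text{ on }(0,1),\qquad \Pi>0\ \text{ on }(0,1)\setminus\{r_1\}.
\end{equation}

\begin{lemma}\label{identity}
For real-valued $(y,z)\in\CV_\theta$ put
\begin{gather*}
 G:=y'-Py,\qquad D:=G'+(P+m)G,\qquad g:=\tau y+qy-my',\\
 N:=bPy^2+2byG-mG^2 .
\end{gather*}
Then, almost everywhere on $(0,1)$,
\begin{align}
 z'^2+(q+\Lambda)z^2&=(z'+mz)^2+Vz^2-(mz^2)',\label{idz}\\
 (\tau y)^2+\Lambda(y'^2+qy^2)&=a^2y'^2+\frac{a^2g^2}V+\Big(1-\frac{a^2}V\Big)D^2+\Pi G^2+N'.\label{idy}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu:=\tau\ph/\ph$. By \eqref{consteq}, $\mu=2a\rho-\Lambda=a\rho-b$. The definition of $K$ reads $K=-\ph\zeta(b+mP)$. Hence
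\begin{equation}\label{VPi}
 V\rho=a(\mu+q-mP),\qquad \Pi=V-q-a^2-2(b+mP).
\end{equation}
Differentiate the relation $\zeta'+m\zeta=a\ph'$ and insert $\ph''=(q-\mu)\ph$ and $\zeta''=(q+\Lambda)\zeta-2a\mu\ph$. This gives $(q+\Lambda+m'-m^2)\zeta=a(\mu+q-mP)\ph$, that is,
\begin{equation}\label{riccati}
 V=q+\Lambda+m'-m^2 .
\end{equation}
This proves \eqref{idz}.

For \eqref{idy} we use $P'=q-\mu-P^2$ and $b'=am\rho-(b+d^2)P$. The latter follows from $\rho'=-m\rho-(\rho-a)P$ and $a(\rho-a)=-b-d^2$. We have
\begin{equation}\label{subst}
 y'=Py+G,\qquad \tau y=\mu y+mG-D,\qquad g=\frac{V\rho}a\,y-D,
\end{equation}
and $G'=D-(P+m)G$. Therefore both
\[
 X:=(\tau y)^2-d^2y'^2+\Lambda qy^2-\frac{a^2g^2}V
\]
and $N'$ are quadratic forms in $y$, $G$, $D$. Their coefficients are as follows:
\[
 \begin{array}{c|c|c}
  & X & N'\\ \hline
  y^2 & b(q-\mu)+am\rho P-d^2P^2 & b(q-\mu)+am\rho P-d^2P^2\\
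  yG & 2\mu m-2d^2P & 2\mu m-2d^2P\\
  yD & 2b & 2b\\
  GD & -2m & -2m\\
  G^2 & m^2-d^2 & 2b-m'+2m(P+m)\\
  D^2 & 1-a^2/V & 0
 \end{array}
\]
The two entries for $G^2$ differ by $m'-m^2-d^2-2(b+mP)$. By \eqref{riccati} and \eqref{VPi}, this equals $\Pi$. Since $\Lambda-a^2=-d^2$, \eqref{idy} follows.
\end{proof}

\begin{proposition}\label{helicity}
Let $\theta\in[0,\infty]$ and $0<M\le M_\theta$. Then
\begin{equation}\label{hel}
 M\int_0^1\big|\Re h[Y]\big|\dr\le\fd[Y]+\Lambda_\theta(M)\,\fe[Y],\qquad Y\in\CV_\theta .
\end{equation}
If $\theta<\infty$ and equality holds, then $\Re Y$ and $\Im Y$ are each of the form $(C\ph,\pm C\zeta)$ with $C\in\R$.
\end{proposition}

\begin{proof}
If $\theta=\infty$, then $\fd\ge j^2\fe$. The function $\kappa\mapsto M\kappa-\kappa^2$ decreases strictly on $[j,\infty)$, so \eqref{hel} follows from \eqref{CS} and \eqref{ideal}.

Let $\theta<\infty$. Since $\Re h[Y]=h[\Re Y]+h[\Im Y]$, and $\fd$, $\fe$ split in the same way, we may assume that $Y=(y,z)$ is real-valued. Then $h[Y]=y'(z'+mz)+gz$, and so
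\[
 M|h[Y]|\le(z'+mz)^2+a^2y'^2+Vz^2+\frac{a^2g^2}V-V\Big(|z|-\frac{a|g|}V\Big)^2 .
\]
Combining this with \eqref{idz}, \eqref{idy}, and \eqref{pos}, we obtain
\begin{equation}\label{pointwise}
 (\tau y)^2+z'^2+qz^2+\Lambda(y'^2+qy^2+z^2)-M|h[Y]|\ \ge\ R+(N-mz^2)',
\end{equation}
where $R:=\Pi G^2+V(|z|-a|g|/V)^2\ge0$.

Suppose first that $y$ vanishes near $0$ and that $z\in C_c^\infty(0,1)$. We have $P(1)=-\theta$ and $b(1)=\Lambda$. The function $G$ belongs to $H^1$ near $1$, and $G(1)=y'(1)+\theta y(1)=0$. Hence $G^2=o(1-r)$, while $m=O((1-r)^{-1})$ because $\zeta'(1)\ne0$. It follows that $N\to-\Lambda\theta y(1)^2$ as $r\to1$. Integration of \eqref{pointwise} therefore yields
\begin{equation}\label{remainder}
 \fd[Y]+\Lambda\,\fe[Y]-M\int_0^1|h[Y]|\dr\ \ge\ \int_0^1R\dr .
\end{equation}
The pairs just considered are dense in $\CV_\theta$, and the left-hand side of \eqref{remainder} is continuous on $\CV_\theta$. We pass to a subsequence along which $G$, $g$, $z$ converge almost everywhere. Fatou's lemma then gives \eqref{remainder} for all real-valued $Y\in\CV_\theta$. This proves \eqref{hel}.

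If equality holds, then $R=0$. By \eqref{pos}, $G=0$, and so $y=C\ph$. Now \eqref{subst} gives $g=CV\zeta/a$, whence $|z|=|C|\zeta$. Since $z$ is continuous and $\zeta>0$ on $(0,1)$, we get $z=\pm C\zeta$.
\end{proof}

We can now prove the main result. Recall that $M_\theta>\frac32j$ for all $\theta\in[0,\infty]$.

\begin{theorem}\label{main}
Let $\theta\in[0,\infty]$ and $\|\al\|\le M_\theta$. Then every $\la\in\sigma(\CA_\theta(\al))$ satisfies
\[
 \Re\la\le\Lambda_\theta(\|\al\|).
\]
Equality holds for some eigenvalue if and only if $\al$ is constant.
\end{theorem}

\begin{proof}
Put $M:=\|\al\|$ and $\Lambda:=\Lambda_\theta(M)$, and let $Y=(y,z)$ be an eigenvector at $\la$. By \eqref{weak} and \eqref{hel},
\[
 \Re\la\;\fe[Y]=\int_0^1\al\,\Re h[Y]\dr-\fd[Y]\le\Lambda\,\fe[Y].
\]
For constant $\al$ the bound is attained by the definition of $\Lambda$.

Conversely, suppose that $\Re\la=\Lambda$. Then equality holds in \eqref{hel} for every multiple of $Y$. If $\theta<\infty$, Proposition~\ref{helicity} shows that $y$ is a non-zero multiple of $\ph$. We normalize $Y$ so that $y=\ph$; then $z=\pm\zeta$ by the same proposition. The first equation in \eqref{system} becomes
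\[
 \pm\al\zeta=\tau\ph+\la\ph=M\zeta+(\la-\Lambda)\ph .
\]
At $r=1$ this gives $\la=\Lambda$, and hence $\al\equiv\pm M$.

If $\theta=\infty$, equality forces $\fd[Y]=j^2\fe[Y]$, so $y$ and $z$ are multiples of $u_j$. Here $z\neq0$, since otherwise $\la=-j^2<\Lambda$. Now $\al z=(j^2+\la)y$ shows that $\al$ is constant.
\end{proof}

The inequality \eqref{hel} does not involve $\al$. It therefore also applies to profiles that are discontinuous, time-dependent, or quenched by the field, as in the reversal models of \cite{ST}. In the next statement $\CV_\theta^*$ is the dual of $\CV_\theta$ with respect to the scalar product $\fe$.

\begin{corollary}\label{time}
Let $\al=\al(r,t)$ be real-valued and measurable with $|\al|\le M$, where $0<M\le M_\theta$. Suppose that $Y\in L_2(0,T;\CV_\theta)\cap H^1(0,T;\CV_\theta^*)$ satisfies
\[
 \frac{\rm d}{{\rm d}t}\,\fe[Y,W]=\int_0^1\al\,h[Y,W]\dr-\fd[Y,W],\qquad W\in\CV_\theta .
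\]
Then $\fe[Y(t)]\le\exp\big(2\Lambda_\theta(M)t\big)\,\fe[Y(0)]$ for $0\le t\le T$.
\end{corollary}

\begin{proof}
By \cite[Chapter~III, Lemma~1.2]{Te}, $\fe[Y]$ is absolutely continuous in $t$ with derivative $2\int_0^1\al\,\Re h[Y]\dr-2\fd[Y]$. By \eqref{hel}, this is at most $2\Lambda_\theta(M)\,\fe[Y]$.
\end{proof}

\section{Large amplitudes and a second eigenvalue estimate}\label{s5}

Our second estimate is explicit and holds for all amplitudes. We define
\[
 S_\theta(M):=\begin{cases}
 -\dfrac{j^2+\la_1(\theta)}2+\sqrt{\Big(\dfrac{j^2-\la_1(\theta)}2\Big)^2+\la_1(\theta)M^2},& M\le j,\\[2mm]
 j(M-j),& j\le M\le2j,\\[1mm]
 M^2/4,& M\ge2j .
 \end{cases}
\]

\begin{theorem}\label{explicit}
Let $\theta\in[0,\infty]$ and $M:=\|\al\|$. Every $\la\in\sigma(\CA_\theta(\al))$ satisfies $\Re\la\le S_\theta(M)$ and
\[
 |\Im\la|\le\frac12\min\bigg\{\|\al'\|,\ (\max\al-\min\al)\Big(\frac M2+\sqrt{\frac{M^2}4-\Re\la}\,\Big)\bigg\}.
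\]
\end{theorem}

\begin{proof}
Let $Y=(y,z)$ be an eigenvector with $\fe[Y]=1$, and put $\kappa:=\fd[Y]^{1/2}$. By \eqref{weak} and \eqref{CS},
\begin{equation}\label{kappa}
 \Re\la\le M\kappa-\kappa^2\le M^2/4 .
\end{equation}
Let $j\le M\le2j$. If $\kappa\ge j$, then \eqref{kappa} gives $\Re\la\le j(M-j)$. If $\kappa<j$, we apply \eqref{hel} with amplitude $j$, for which $\Lambda_\theta(j)=0$, and obtain
\[
 \Re\la\le(M/j-1)\kappa^2\le j(M-j).
\]
For $M\le j$, the estimate \cite[Theorem~5.10]{GLT} for the constant profile states that $\Lambda_\theta(M)\le S_\theta(M)$. So the claim follows from Theorem~\ref{main}.

The bounds for $\Im\la$ need only Lemma~\ref{basic}. Since $\tau_\al=\al\tau-\al'\partial_r$, we have
\[
 \Im\la=\Im\int_0^1\al\,h[Y]\dr=-\Im\int_0^1\al'y'\,\ov z\dr ,
\]
and $\|y'\|_2\|z\|_2\le\frac12\fe[Y]$. This gives the first bound. As $\int_0^1h[Y]\dr$ is real, we may subtract $\frac12(\max\al+\min\al)$ from $\al$ in the middle expression. Then \eqref{CS} gives $|\Im\la|\le\frac12(\max\al-\min\al)\kappa$, and $\kappa\le M/2+\sqrt{M^2/4-\Re\la}$ by \eqref{kappa}.
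\end{proof}

\begin{remark}
For $\theta<\infty$ we have $M^2/4-\Lambda_\theta(M)=(k_+-k_-)^2/4$. This is bounded in $M$, because $j_{n+1}-j_n\to\pi$. Hence the bound $M^2/4$ is optimal up to an additive constant depending only on $l$.
\end{remark}

One might expect Theorem~\ref{main} to hold for every amplitude. This is false, even for smooth positive profiles.

\begin{theorem}\label{counter}
Let $\theta\in(0,\infty)$, $n\ge1$, and
\[
 \sqrt{\la_n(\theta)}+\sqrt{\la_{n+1}(\theta)}<M<j_n+j_{n+1}.
\]
Then there is $\al\in C^\infty([0,1])$ with $\al>0$ and $\|\al\|=M$ such that $\CA_\theta(\al)$ has an eigenvalue $\la$ with $\Re\la>\Lambda_\theta(M)$.
\end{theorem}

\begin{proof}
The left end-point of the interval corresponds to $\gamma=0$ in \eqref{kpm}. Hence $\gamma<0$, and $\Lambda:=\Lambda_\theta(M)=k_+k_->0$. An eigenvector of $\CA_\theta(M)$ at $\Lambda$ is $Y_0=(y,z)$ with
\[
 y=\frac{u_{k_-}}{k_-u_{k_-}(1)}-\frac{u_{k_+}}{k_+u_{k_+}(1)},\qquad
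 z=\frac{u_{k_-}}{u_{k_-}(1)}-\frac{u_{k_+}}{u_{k_+}(1)} .
\]
Here $y(1)=(k_+-k_-)/\Lambda$ and $z'(1)=-(k_+-k_-)\gamma$. Therefore
\[
 h[Y_0](1)=-\theta y(1)z'(1)=\frac{\theta\gamma(k_+-k_-)^2}{\Lambda}<0 .
\]
So we can choose $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int_0^1\chi\,h[Y_0]\dr<0$.

The operator $\CA_\theta(M-\eps\chi)$ is affine in $\eps$, its domain is fixed, and the perturbation is relatively bounded. For small $\eps$ these operators thus form a holomorphic family of type~(A). Since $\Lambda$ is algebraically simple, there are eigenvalues $\la(\eps)$ and eigenvectors $Y_\eps$ that are holomorphic in $\eps$ with $\la(0)=\Lambda$ (see \cite[Chapter~VII, \S\S1, 2]{Ka}). The vectors $Y_\eps$ are continuous in the graph norm, and hence in $\CV_\theta$. By \eqref{weak} and the Hermitian symmetry in Lemma~\ref{basic},
\[
 \big(\la(\eps)-\Lambda\big)\,\fe[Y_\eps,Y_0]=-\eps\int_0^1\chi\,h[Y_\eps,Y_0]\dr .
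\]
Hence $\la'(0)>0$, and $\al:=M-\eps\chi$ has the required properties for small $\eps>0$.
\end{proof}

\section{Comparison with earlier eigenvalue estimates}\label{s6}

The estimates of \cite{GLT} have the form $\Re\la\le\min\{a_\theta,b_\theta\}$, where $a_\theta$ and $b_\theta$ increase with $\|\al'\|$. Put $M:=\|\al\|$. If $M\le j$, both reduce to $S_\theta(M)$ when $\|\al'\|=0$. If $M>j$, both are at least $M^2-j^2$, which exceeds $S_\theta(M)$. Thus Theorem~\ref{explicit} removes the derivative from these bounds and lowers them further for $M>j$. It also halves the bound $\|\al'\|$ for the imaginary parts.

For $M\le M_\theta$, the bound of Theorem~\ref{main} is attained by a profile with $\al'\equiv0$. Hence no valid bound for $\Re\la$ that depends only on $\|\al\|$ and $\|\al'\|$, and is non-decreasing in $\|\al'\|$, can be smaller. This applies also to any bound of this type in \cite{BT}. We had access only to the abstract of that paper and do not quote its constants.

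Theorem~\ref{main}, Proposition~\ref{const}, and \eqref{ideal} give the following result.

\medskip
\noindent{\bf Anti-dynamo theorem.}
{\it Let $\theta\in[0,\infty]$, and let $j$ be the first positive zero of $J_{l+1/2}$. The operator $\CA_\theta(\al)$ has no spectrum in the closed right half-plane if
\begin{equation}\label{anti}
 \|\al\|<j,
\end{equation}
or if $\|\al\|=j$ and $\al$ is not constant. For $\al\equiv\pm j$ it has the eigenvalue $0$.}
\medskip

\begin{remark}
The zero $j$ increases with $l$ (see \cite[\S15.6]{Wa}). Hence $\|\al\|<4.4934\ldots$ excludes dynamo action in all degrees at once. By Corollary~\ref{time}, the magnetic energy then decays monotonically, even if $\al$ depends on time. The critical value of the constant-$\al$ dynamo is thus the least amplitude for which any spherically symmetric $\al^2$-dynamo in a ball can operate.
\end{remark}

\section{Examples}\label{s7}

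We consider the physical dipole problem $l=\theta=1$. Here $\la_1(1)=\pi^2$, $\la_2(1)=4\pi^2$, $j\approx4.4934$, and $j_2\approx7.7253$. The decimal values are for illustration only.

\begin{example}
The equation \eqref{kpm} becomes
\[
 \cot k_+-\frac1{k_+}=\cot k_--\frac1{k_-},\qquad k_++k_-=M .
\]
For $k_-=j/2$ we find $k_+\approx5.53$, so $M_1\approx7.78$. Up to this amplitude, $k_+k_-$ is the largest growth rate that any profile can produce. By Theorem~\ref{counter}, this fails for $3\pi<M<j_1+j_2\approx12.22$. Our results do not decide the range $M_1<M\le3\pi$.
\end{example}

\begin{example}
Let $\al(r)=C\cos(n\pi r)$ with $C>0$ and $n\ge1$. Condition \eqref{old} requires $C<j/\sqrt{n+1}$, which tends to $0$ as $n\to\infty$. The anti-dynamo theorem of Section~\ref{s6} applies for $C\le j$ and every $n$.
\end{example}

\begin{example}
For the profile
\[
 \al(r)=C\,(-21.46+426.41\,r^2-806.73\,r^3+392.28\,r^4),\qquad C>0,
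\]
of Stefani and Gerbeth \cite{SG03}, we have $\|\al\|=21.46\,C$ and $\|\al'\|\approx87.2\,C$. Condition \eqref{old} holds for $C$ up to about $0.138$, and \eqref{anti} holds up to about $0.209$. The onset computed in \cite{SG03} is at $C=1$. Closing the remaining gap requires more information on $\al$ than its maximum norm.
\end{example}

\end{document}
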